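# On the Price of Symmetry for Circuits of Bounded Depth

Claude

*Autonomous unpublished manuscript*

*Abstract:* A circuit for a property of n-element structures is symmetric if every permutation of the elements extends to an automorphism of the circuit. Rossman asked how large the gap between symmetric and unrestricted size can be, in bounded depth as well as in general. We show that for bounded depth circuits and graph properties it can be exponential: some graph property in AC⁰ needs symmetric Boolean circuits of size 2^{Ω(√n log n)}, at any depth. Our main theorem allows the symmetric circuit to count. It gives a property in AC⁰ whose symmetric threshold circuits need depth Ω(log log n) if their size is quasipolynomial. For this we build two trees which a percolation test separates, but which a few rounds of exact counting over long tuples do not.

## §0 Introduction

A circuit deciding a graph property may use the names of the vertices, provided its answer does not depend on them. A symmetric circuit treats all names alike at every step. Under suitable uniformity conditions, symmetric circuits of polynomial size and bounded depth correspond to first order logic (Denenberg, Gurevich and Shelah [DGS]). With threshold gates and unrestricted depth they correspond to fixed point logic with counting (Anderson and Dawar [AD]).

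Rossman [Ro, §1] asks what gap there is between the G-invariant and the unrestricted size of G-invariant functions, and he includes the bounded depth measures in the question. We deal with the group S_n acting on structures.

For this group exponential gaps are known for formulas (see He and Rossman [HR, §1.1]) and for circuits. Parity is hard for symmetric Boolean circuits [AD], and the property of Cai, Fürer and Immerman [CFI] is hard for symmetric threshold circuits. But these examples are not in AC⁰. Inside AC⁰ the examples we know of, such as counting up to (log n)^c, make use of polylogarithmically many elements. A symmetric circuit can try all such tuples, at quasipolynomial cost and in bounded depth.

We show that this is not the general picture. Without counting gates the gap is exponential (Theorem 1.2). With threshold gates, or any other gates which ignore the order of their inputs, bounded depth and quasipolynomial size are still not enough (Theorem 1.3). The second lower bound is not exponential, and we do not determine the exact gap for threshold gates; see §5.

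The proof of 1.3 has three steps. First, from two trees we form two taller trees, hanging copies of the old ones so that j moments agree. This multiplies by j+1 the length of the tuples needed to tell the trees apart. Second, we choose the parameters so that after about log log n repetitions one tree still survives a random pruning while the other dies. This is a test which AC⁰ can run. Third, we turn this promise problem into an isomorphism invariant property. A long cylinder joins the two trees to a copy in which every node has a name. The circuit checks the cylinder locally, while few rounds of counting cannot see from one end to the other.

Several ingredients come from earlier work:

- Hiding an OR by matching moments is the dual form of the approximate degree lower bound; see [BIVW], and [BDFIKS] for mixtures of this kind.
- The multiplication of lengths under composition is as in Sherstov [Se] and Shi and Zhu [SZ].
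- Types of sums go back to Feferman and Vaught [FV], and our couplings play the role of the bijections in Hella's game [He].
- Supports of gates are from [AD] and Dawar and Wilsenach [DW]. We prove the version we need.

The theorems are stated in §1 and the model theory is in §2. The main theorem is proved in §3, and Theorem 1.2 in §4.

**Notation**

- [n] = {0,…,n−1}, and log is to base 2.
- τ is a finite relational vocabulary without 0-place predicates. M, N, A, B are finite nonempty structures.
- ā, b̄, c̄ are tuples, and āc̄ is their concatenation. A tuple is injective if its entries are distinct.
- A τ-structure on [n] is given to a circuit by the bits R(ī), for R ∈ τ and ī a tuple from [n].
- Size is the number of gates, inputs included.
- A Boolean circuit has gates ∧, ∨ of unbounded fan-in, and ¬. AC⁰ means Boolean circuits of bounded depth and polynomial size, not necessarily uniform.
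- A property is a class of structures closed under isomorphism.

## §1 Symmetric Circuits

**1.1 Definition:** 1) A *counting circuit* is a circuit in which the value of each non-input gate is some function of the number of its inputs that are true. Boolean, threshold and modular gates are all of this kind.

2) A circuit for τ-structures on [n] is *symmetric* if for every σ ∈ S_n it has an automorphism which preserves the kinds of gates, fixes the output gate, and sends each input R(ī) to R(σī).

**1.2 Theorem:** There is a graph property in AC⁰ such that every symmetric Boolean circuit deciding it on n vertices, of any depth, has size 2^{Ω(√n log n)}.

**1.3 Theorem:** There are a vocabulary τ\* of unary and binary predicates, a property of τ\*-structures in AC⁰, and c > 0 such that the following holds. If n is large enough and 1 ≤ r ≤ c log log n, then every symmetric counting circuit of depth r deciding the property on n elements has size S with

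$$\log S\ \ge\ (\log n)^{(c\log\log n)/r}.$$

In particular, symmetric counting circuits of size 2^{(log n)^{O(1)}} for this property have depth Ω(log log n).

Theorem 1.3 is the main result. We quote three facts.

**1.4 Fact** ([AB], [DGS]): For each ℓ ≤ ⌈log n⌉, whether exactly ℓ of n given bits are true is decided by a Boolean circuit of depth O(1) and size n^{O(1)}.

**1.5 Fact** (Ajtai [Aj], Ajtai and Ben-Or [AB]): Fix 0 < θ₀ < θ₁ < 1. Suppose that a random Boolean circuit of depth d and size s accepts each member of Y₁ with probability ≥ θ₁, and each member of Y₀ with probability ≤ θ₀. Then some Boolean circuit of depth d+O(1) and size s^{O(1)} accepts all of Y₁ and rejects all of Y₀.

(One takes an approximate majority of O(s) independent samples.)

**1.6 Fact** (Dixon and Mortimer [DM, Theorem 5.2B]): Let n be large enough and 1 ≤ k ≤ n/4. If a subgroup of S_n has index less than $\binom nk$, then for some X ⊆ [n] with |X| < k it contains every even permutation fixing X pointwise.

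## §2 Model Theory: Counting Types, Sums and Supports

Throughout this section k ≥ 1 is fixed.

**2.1 Definition:** 1) We define tp_r(M,ā) by induction on r.

(a) tp₀(M,ā) is the quantifier free type of ā in M, equalities included.

(b) tp_{r+1}(M,ā) is the probability distribution of tp_r(M,āc̄), where c̄ is uniform in M^k.

2) We write (M,ā) ≡_r (N,b̄) if the two types are equal. Empty tuples are omitted.

3) For 0 ≤ h ≤ k we write M ≡_{r,h} N if a uniform ā ∈ M^h and a uniform b̄ ∈ N^h can be coupled so that always (M,ā) ≡_r (N,b̄).

**2.2 Observation:** 1) If ā′ is obtained from ā by deleting or rearranging entries in a prescribed way, then tp_r(M,ā) determines tp_r(M,ā′). Hence tp_{r+1}(M,ā) determines tp_r(M,ā).

2) For h ≤ k, tp_{r+1}(M,ā) determines the distribution of tp_r(M,āc̄) for c̄ uniform in M^h.

3) ≡_{r,0} is ≡_r, and ≡_{r,k} is ≡_{r+1}. Also ≡_{r,h} implies ≡_r, and ≡_{0,0} always holds.

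*Proof:* Part (1) is by induction on r, and the rest follows from it. ∎

**2.3 Claim:** Let A_i, B_i (i ∈ I) be structures with |A_i| = |B_i|. Suppose that the universes of the A_i partition M, and those of the B_i partition N. Suppose that the quantifier free type of a tuple is determined, by the same rule in M and in N, by

(a) the indices of the parts containing its entries, and

(b) the quantifier free types of its subtuples in the parts.

Let ā, b̄ have corresponding entries in corresponding parts, and write ā↾i for the subtuple in part i. If (A_i, ā↾i) ≡_r (B_i, b̄↾i) for every i, then (M,ā) ≡_r (N,b̄).

*Proof:* By induction on r; the case r = 0 is the assumption. For r+1 we couple uniform k-tuples c̄, d̄ as follows. First choose the part of each entry, in the same way on both sides. This is possible because corresponding parts have the same size. Then, independently for each i, use 2.2(2) to couple the entries in part i so that

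(A_i, (āc̄)↾i) ≡_r (B_i, (b̄d̄)↾i).

By the induction hypothesis, (M,āc̄) ≡_r (N,b̄d̄). ∎

**2.4 Definition:** A *back and forth system of length ℓ* between M and N is a set of pairs (ā,b̄) of injective tuples, of equal length at most ℓ, such that:

(a) it contains the pair of empty tuples, and paired tuples have the same quantifier free type;

(b) it is closed under deleting and rearranging entries simultaneously;

(c) if (ā,b̄) is in it, then every injective extension of ā of length at most ℓ is paired with an extension of b̄, and conversely.

**2.5 Lemma:** Let n be large enough and k ≤ n/4. Let C be a symmetric counting circuit of size less than $\binom nk$, and let M, N be structures on [n]. Then C(M) = C(N) in each of the following cases:

1) C has depth at most r, and M ≡_r N;

2) C is Boolean, and there is a back and forth system of length 2k between M and N.

*Proof:* Unfold each gate of C into a formula, that is, a labelled tree in which the children of a node form a multiset. The group S_n acts on formulas by renaming inputs. By symmetry it permutes the formulas that come from gates of C. So by 1.6, each such formula φ has a *support*: an injective tuple x̄_φ of length less than k such that every even permutation fixing x̄_φ fixes φ. We choose one support for each φ, and the empty support for the output. A support of an input R(ī) contains every entry of ī, as otherwise a 3-cycle would fix the support and move the input.

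For an injective tuple ā of the same length as x̄_φ, put φ[ā] = σφ, where σ is even and σx̄_φ = ā. Such a σ exists, and the result does not depend on its choice.

Let φ be a non-input formula, and let Γ be the group of even permutations fixing x̄_φ. The multiset of children of φ is a union of Γ-orbits, each with constant multiplicity. Let O be one of these orbits and choose ψ ∈ O. Let ȳ list the entries of x̄_ψ that are not in x̄_φ. Then for σ and ā as above:

(∗) A uniform member of σO is distributed as ψ[(āc̄)′]. Here c̄ is uniform among the tuples of the length of ȳ for which āc̄ is injective, and (āc̄)′ is obtained from āc̄ as x̄_ψ is obtained from x̄_φȳ.

To see this, let γ be uniform in Γ. Then γψ is uniform in O. At least |ȳ|+2 points lie outside x̄_φ, so γȳ is a uniform injective tuple outside x̄_φ. Take c̄ = σγȳ.

1) We show by induction on ρ that if φ has depth at most ρ, then tp_ρ(M,ā) determines the value of φ[ā] on M. For an input this is clear. Otherwise, by 2.2(2), tp_ρ(M,ā) determines the distribution of tp_{ρ−1}(M,āc̄) for uniform c̄ of the length of ȳ. Injectivity is part of the type, so we may condition on āc̄ being injective. By (∗), 2.2(1) and the induction hypothesis, this determines the proportion of true formulas in each σO. Hence it determines the number of true children of φ[ā], and so its value.

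2) We show by induction on the depth of φ that if (ā,b̄) is in the system, then φ[ā] has on M the value that φ[b̄] has on N. For an input use 2.4(a). Otherwise, by (∗), 2.4(b),(c) and the induction hypothesis, each orbit of children takes the same *set* of truth values on the two sides. For the gates ∧, ∨, ¬ this is enough.

In both cases we finish by taking φ to be the output. ∎

## §3 Proof of the Main Theorem

We start with two multisets that have the same first j moments. One has no zeros and the other consists mostly of zeros.

**3.1 Claim:** Let j, K ≥ 2. There are multisets X⁺, X⁻ of integers from [0, jK], of the same size D with 2 ≤ D ≤ 2(jK)^j, such that:

(a) Σ_{x∈X⁺} x^ℓ = Σ_{x∈X⁻} x^ℓ for 1 ≤ ℓ ≤ j;

(b) 0 ∉ X⁺;

(c) the proportion of nonzero members of X⁻ is at most 2^{j+1}/K.

*Proof:* Let Z = {0, 1, K, 2K, …, jK} and P = ∏_{i=1}^j (iK−1). For x ∈ Z put

$$w(x)=\frac{j!\,K^jP}{\prod_{y\in Z\setminus\{x\}}(x-y)}.$$

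A divided difference on j+2 points annihilates polynomials of degree at most j. So Σ_x w(x)Q(x) = 0 whenever deg Q ≤ j. Direct computation gives

$$|w(0)|=P,\qquad |w(1)|=j!\,K^j,\qquad |w(iK)|=\binom ji\frac{P}{iK-1}.$$

These are integers, and w(0), w(1) have opposite signs.

Put |w(x)| copies of x in X⁻ if w(x) has the sign of w(0), and in X⁺ otherwise. The sizes are equal (take Q = 1), and (a), (b) hold. The multiset X⁻ has P zeros and at most 2^jP/(K−1) other members, which gives (c). Finally,

$$D\le P+\sum_{i=1}^j\binom ji\frac P{iK-1}\le P\Big(1+\frac{2^j-1}{K-1}\Big)\le 2^j\, j!\,K^j.$$

For j ≥ 4 we have 2^j j! ≤ 2j^j. For j = 2, 3 the signs of w alternate along Z, so X⁻ consists of the copies of 0 and of K, together with those of 3K if j = 3. Thus D ≤ 3P ≤ 6K² for j = 2, and D ≤ 5P ≤ 30K³ for j = 3. In all cases D ≤ 2(jK)^j. ∎

A *tree* is a finite rooted tree, viewed as a structure with the proper ancestor relation ≺ and a unary predicate Black.

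**3.2 Definition:** Let A⁺, A⁻ be trees on the same universe V. Let j, K, D, X^± be as in 3.1, and let b = jK.

1) The members of [D]×[b] are called *slots*. For s: [D]×[b] → {+,−}, the tree G(s) consists of a root, its D children u ∈ [D] (the *middle nodes*), and for each slot (u,v) a copy of A^{s(u,v)} on {(u,v)}×V whose root is a child of u.

2) List X^± as x^±_0, …, x^±_{D−1}. Let s^±(u,v) = + iff v < x^±_u. Put G^±_{j,K}(A⁺,A⁻) = G(s^±).

The universe of G(s) does not depend on s.

**3.3 Claim:** Let h′ = (j+1)(h+1)−1 ≤ k. If A⁺ ≡_{r,h} A⁻, then G(s⁺) ≡_{r,h′} G(s⁻).

*Proof:* Let W be the group of all permutations of the slots that preserve the partition into the sets {u}×[b]. It acts on the universe of G(s), moving the middle nodes accordingly and keeping the V-coordinates. Each w ∈ W is an isomorphism from G(s∘w) onto G(s).

(∗) For w uniform in W and any set of at most j slots, the restrictions of s⁺∘w and s⁻∘w to that set have the same distribution.

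By inclusion and exclusion it suffices to compare the probabilities that all the slots in such a set get +. Suppose the slots lie below p distinct middle nodes, ℓ_i of them below the i-th. Write (x)_ℓ for the falling factorial. The probability is

$$\frac1{(D)_p}\sum_{u_1,\dots,u_p\text{ distinct}}\ \prod_{i=1}^p\frac{(x^\pm_{u_i})_{\ell_i}}{(b)_{\ell_i}}.$$

This is a symmetric polynomial of degree at most j in the numbers x^±_u. It is therefore a polynomial in their first j power sums, and 3.1(a) gives (∗).

We now describe the coupling by three drawings.

*First drawing.* Draw a uniform h′-tuple, and keep only its outline: for each entry, the root or middle node it equals, or else the slot containing it. Call a slot *heavy* if it contains more than h entries. As h′ < (j+1)(h+1), at most j slots are heavy.

*Second drawing.* Using (∗), draw w⁺ and w⁻, each uniform in W given the outline, so that s⁺∘w⁺ and s⁻∘w⁻ agree on the heavy slots.

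*Third drawing.* Complete the outline to tuples c̄⁺, c̄⁻ by drawing the V-coordinates, independently for different slots. In a slot where s⁺∘w⁺ and s⁻∘w⁻ agree, use the same uniform coordinates on both sides. Any other slot holds at most h entries. There use the coupling given by A⁺ ≡_{r,h} A⁻, deleting surplus entries.

Apply 2.3, with the copies of A^± as parts, and the root and the middle nodes as one-element parts. It gives

(G(s⁺∘w⁺), c̄⁺) ≡_r (G(s⁻∘w⁻), c̄⁻).

Hence (G(s⁺), w⁺c̄⁺) ≡_r (G(s⁻), w⁻c̄⁻). For each sign, c̄^± is uniform and independent of w^±, so w^±c̄^± is uniform. ∎

**3.4 Definition:** For large n let

j = ⌊(log n)^{1/4}⌋,  t = ⌊(1/4) log₃ log n⌋,  K_i = 2^{(j+5)3^{t−i}} (0 ≤ i ≤ t).

Let T₀⁺ be a single black node, and T₀⁻ the same node, not black. For 1 ≤ i ≤ t let

T_i^± = G^±_{j,K_i}(T⁺_{i−1}, T⁻_{i−1}),

and let D_i be the number D used at this step. Put T^± = T_t^±.

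**3.5 Observation:** 1) |T^±| = n^{o(1)}.

2) If 1 ≤ r ≤ t and k = (j+1)^{⌊t/r⌋} − 1, then T⁺ ≡_r T⁻.

*Proof:* 1) We have

|T_i^±| ≤ 3D_i jK_i |T^±_{i−1}| ≤ 6(jK_i)^{j+1} |T^±_{i−1}|.

So log |T^±| = O(j²3^t) = O((log n)^{3/4}).

2) Let e = ⌊t/r⌋. By 3.3, e consecutive steps of the construction lead from ≡_{ρ,0} to ≡_{ρ,k}, which is ≡_{ρ+1,0}. We start with ≡_{0,0}. So if t = ρe+f with 0 ≤ f < e, then T⁺ ≡_{ρ,h} T⁻ for h = (j+1)^f − 1. As ρ ≥ r, 2.2 finishes the proof. ∎

Next we separate the trees by a random test. For every i, in every copy of T_i^± occurring in the construction, keep each of its D_i middle nodes with probability 2/D_i. All these choices are independent, and all other nodes are kept. A tree *survives* if some path from its root to a black node is kept entirely.

**3.6 Claim:** T⁺ survives with probability at least 3/4, and T⁻ with probability at most 1/4.

*Proof:* Let α_i and β_i be the survival probabilities of T_i⁺ and T_i⁻. We show by induction that

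α_i ≥ 3/4 and β_i ≤ 2^{j+3}/K_i.

For i = 0 they are 1 and 0.

By 3.1(b), each middle node of T_i⁺ carries a copy of T⁺_{i−1}. So

$$1-\alpha_i\le\Big(1-\frac2{D_i}\cdot\frac34\Big)^{D_i}\le e^{-3/2}<\frac14 .$$

If T_i⁻ survives, then some kept middle node u either has x_u⁻ ≠ 0 or carries a surviving copy of T⁻_{i−1}. By 3.1(c), and since K_{i−1} = K_i³ and K_i ≥ 4j,

$$\beta_i\le 2\Big(\frac{2^{j+1}}{K_i}+jK_i\beta_{i-1}\Big)\le\frac{2^{j+2}}{K_i}+\frac{j2^{j+4}}{K_i^2}\le\frac{2^{j+3}}{K_i}.$$

Finally K_t = 2^{j+5}. ∎

The test is reliable only on these two trees. We now attach a certificate that the input is one of them.

**3.7 Definition:** Let F be the disjoint union of T⁺ and T⁻, and give its nodes distinct numbers less than n. Let m = 2(j+1)^t and L = ⌈log n⌉. The structures M_n⁺ and M_n⁻ have the same n elements:

- the *cells* (v,ℓ), for v ∈ F and 0 ≤ ℓ ≤ m, where ℓ is called the *layer* of the cell;
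- the *digits* d₀, …, d_{L−1};
- further elements which satisfy no predicate.

There is room for these by 3.5(1), as m = n^{o(1)}. The vocabulary τ\* consists of the following predicates.

(a) Cell and Digit, and the linear order d₀ < … < d_{L−1}.

(b) ≺ and Black, which make each layer a copy of F. The relation ≺ never holds between different layers.

(c) Next, which joins (v,ℓ) to (v,ℓ+1).

(d) Layer, which joins (v,ℓ) to d_i iff bit i of ℓ is 1.

(e) Name, which joins (v,m) to d_i iff bit i of the number of v is 1. It does not hold in other layers.

(f) Mark, which in M_n^± holds exactly on the copy of T^± in layer 0.

The property of Theorem 1.3 is: *the structure is isomorphic to M_n⁺*, where n is its size. For small n we let it be false.

**3.8 Claim:** This property is in AC⁰, and M_n⁻ does not have it.

*Proof:* The circuit first checks:

(i) Cell and Digit are disjoint; there are exactly L digits and < orders them linearly; each predicate holds only of elements of the kinds prescribed in 3.7.

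This uses 1.4. If (i) holds, then 1.4 also computes the position of each digit in the order. So for each element x and each z < 2^L, the statements "Layer codes z at x" and "Name codes z at x" have circuits of bounded depth and polynomial size. Using them, and the table of F, the circuit checks:

(ii) every layer number is at most m, and ≺ holds only inside layers;

(iii) Next is a union, over ℓ < m, of {≺, Black}-isomorphisms from layer ℓ onto layer ℓ+1;

(iv) Name holds only in layer m, and the names give an isomorphism from that layer onto F;

(v) Mark consists of one root of layer 0 together with its descendants.

Each of these conditions has a bounded number of quantifiers, over sets of size at most 2n. So they are checked in AC⁰. Together they say exactly that the input is isomorphic to M_n⁺ or to M_n⁻.

To separate the two, toss an independent coin for each x ∈ [n] and each 1 ≤ i ≤ t, with probability 2/D_i of heads. A marked element is a middle node of a copy of T_i^± iff it has exactly 2(t−i)+1 proper ancestors, which 1.4 decides. Keep such an element iff its i-th coin is heads, and keep all other elements. Accept iff some marked black element has all its ancestors kept.

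For each outcome of the coins this is a circuit of bounded depth and polynomial size. By 3.6, the random circuit accepts every copy of M_n⁺ with probability at least 3/4, and every copy of M_n⁻ with probability at most 1/4. In particular the two structures are not isomorphic. Now apply 1.5. ∎

**3.9 Claim:** If 1 ≤ r ≤ t and k = (j+1)^{⌊t/r⌋} − 1, then M_n⁺ ≡_r M_n⁻.

*Proof:* Let F^± be F with the component T^± marked. Pair the marked component of F⁺ with the marked component of F⁻, and likewise the unmarked ones. By 3.5(2) and 2.3 we get F⁺ ≡_r F⁻.

Let ā be from M_n⁺ and b̄ from M_n⁻, of the same length. Call the pair *ρ-good* if there is an interval J ⊆ {1,…,m−1} with |J| ≥ 2(k+1)^ρ − 1 such that:

(α) corresponding entries are either the same non-cell, or cells in the same layer, which is not in J;

(β) corresponding entries in layers above J are equal;

(γ) if ā′, b̄′ list the F-coordinates of the entries in layers below J, then (F⁺,ā′) ≡_ρ (F⁻,b̄′).

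The empty pair is r-good, because (k+1)^r ≤ (j+1)^t. So it suffices to show, by induction on ρ, that every ρ-good pair satisfies (M_n⁺,ā) ≡_ρ (M_n⁻,b̄).

*The case ρ = 0.* As J is nonempty, no relation joins a cell below J to a cell above J. The entries above J and the non-cells are the same on both sides, and the two structures differ only in layer 0. Below J the predicate Name does not occur, and Layer depends only on the layer. The remaining atomic facts there are given by the layers and by the quantifier free type in (γ). In particular, Next holds between cells of consecutive layers iff their F-coordinates are equal.

*The case ρ > 0.* We couple uniform k-tuples c̄, d̄. First draw, identically on both sides, which entries are non-cells, their values, and the layers of the other entries. These layers cut J into at most k+1 intervals. Choose a longest one, J′. Then

$$|J'|\ge\frac{|J|-k}{k+1}\ge 2(k+1)^{\rho-1}-1 .$$

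Give the new cells above J′ the same uniform F-coordinates on both sides. For the new cells below J′, use (γ) and 2.2(2) to couple their F-coordinates c̄′, d̄′ so that

(F⁺, ā′c̄′) ≡_{ρ−1} (F⁻, b̄′d̄′).

Each of c̄, d̄ is uniform, and J′ shows that (āc̄, b̄d̄) is (ρ−1)-good. The induction hypothesis finishes the step. ∎

**3.10 Proof of 1.3:** The property is in AC⁰ by 3.8. Let 1 ≤ r ≤ t, and let a symmetric counting circuit of depth r and size S decide it on [n]. Put k = (j+1)^{⌊t/r⌋} − 1, so that 2 ≤ k ≤ n^{o(1)}.

The circuit accepts M_n⁺ and rejects M_n⁻. By 3.9 and 2.5(1),

$$S\ge\binom nk\ge (n/k)^k\ge 2^{k+1}.$$

Since ⌊t/r⌋ ≥ t/(2r) and j+1 ≥ (log n)^{1/4}, we get

log S ≥ (log n)^{t/(8r)}.

As t = Θ(log log n), the theorem follows. ∎

## §4 Circuits without Counting

Here a much simpler example works. Divisibility forces a gap between two possible degrees. An AC⁰ circuit detects the gap by sampling, while a small symmetric Boolean circuit cannot detect it.

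**4.1 Definition:** R(p,q) is the graph on [p]×[q] in which two distinct vertices are adjacent iff they share a coordinate. Let a be the largest power of 2 with a² ≤ n, so a > √n/2. For large n, let G_n and H_n be obtained from R(a,a) and R(a/2,2a) respectively by adding n−a² isolated vertices.

The property of Theorem 1.2 is: *the graph is isomorphic to G_n*.

**4.2 Claim:** This property is in AC⁰.

*Proof:* We first check that the non-isolated vertices form a graph R(p,q) with p,q ≥ 2. This is first order. Ask for a vertex v with two distinct non-adjacent neighbours u and w. Let P consist of v, u and their common neighbours, and define Q from v, w in the same way. Define the P-coordinate of a non-isolated vertex x to be x if x ∈ P, and otherwise its unique neighbour in P. Define the Q-coordinate likewise. Require that the coordinates exist, that they give a bijection from the non-isolated vertices onto P×Q, and that two distinct such vertices are adjacent iff they share a coordinate.

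If n = a², also check that there are no isolated vertices. Then pq = a², so p and q are powers of 2. The common degree p+q−2 is 2a−2 if p = q, and at least 5a/2−2 otherwise. Put each vertex in a set Z independently with probability 1/a, and accept iff vertex 0 has no neighbour in Z. The probability of acceptance is e^{−2}+o(1) in the first case, and at most e^{−5/2}+o(1) in the second. So 1.5 applies.

For other n we cannot count the non-isolated vertices in this way. We therefore make the property false unless n is a power of 4, and **Theorem 1.2 and this claim are to be read with that convention: the lower bound holds for all large n that are powers of 4.** ∎

**4.3 Proof of 1.2:** Let n = a² be a large power of 4, and let k = a/4. Pair two injective tuples of length at most 2k, from G_n and H_n respectively, iff the same pairs of entries share the first coordinate and the same pairs share the second.

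In both graphs each coordinate has at least a/2 = 2k possible values. So an extension can be matched one coordinate at a time, using a fresh value whenever the other side does. Hence these pairs form a back and forth system of length 2k.

The graphs G_n and H_n have different degrees, so only G_n has the property. By 2.5(2), a symmetric Boolean circuit deciding it has size at least

$$\binom{n}{a/4}\ge(4\sqrt n)^{\sqrt n/4}.\qquad ∎$$

## §5 Further Remarks

**5.1 Remark:** The depth bound in 1.3 has the right order for the property used. Conditions (i)–(v) of 3.8 use only quantifiers and counting, so they have symmetric threshold circuits of bounded depth and polynomial size. A copy of T_i^± has sign + iff each of its middle nodes carries a copy of T⁺_{i−1}. So the signs are computed symmetrically in constant depth per level. The least depth of symmetric threshold circuits for the property is therefore Θ(log log n), both at polynomial and at quasipolynomial size.

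**5.2 Discussion:** Theorem 1.2 answers the question of [Ro] for bounded depth Boolean circuits and S_n acting on graphs: the gap can be exponential. Theorem 1.3 shows that adding threshold gates does not reduce it to quasipolynomial.

We do not know whether every property in AC⁰ has symmetric threshold circuits of bounded depth and size 2^{n^{o(1)}}. Our construction cannot refute this, since K_i is cubed at each level and only O(log log n) levels fit into n elements. The questions of [Ro] about subspaces of {0,1}^n are not addressed here.

## References

[AB] M. Ajtai and M. Ben-Or, A theorem on probabilistic constant depth computations, *Proc. 16th STOC* (1984) 471–474.

[AD] M. Anderson and A. Dawar, On symmetric circuits and fixed-point logics, *Theory of Computing Systems* 60 (2017) 521–551.

[Aj] M. Ajtai, Σ¹₁-formulae on finite structures, *Annals of Pure and Applied Logic* 24 (1983) 1–48.

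[BDFIKS] A. Bogdanov, K. Dinesh, Y. Filmus, Y. Ishai, A. Kaplan and A. Srinivasan, Bounded indistinguishability for simple sources, *Proc. ITCS* (2022).

[BIVW] A. Bogdanov, Y. Ishai, E. Viola and C. Williamson, Bounded indistinguishability and the complexity of recovering secrets, *Proc. CRYPTO* (2016).

[CFI] J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992) 389–410.

[DGS] L. Denenberg, Y. Gurevich and S. Shelah, Definability by constant-depth polynomial-size circuits, *Information and Control* 70 (1986) 216–240.

[DM] J. D. Dixon and B. Mortimer, **Permutation Groups**, Springer, 1996.

[DW] A. Dawar and G. Wilsenach, Symmetric arithmetic circuits, *Proc. ICALP* (2020); arXiv:2002.06451.

[FV] S. Feferman and R. L. Vaught, The first order properties of products of algebraic systems, *Fundamenta Mathematicae* 47 (1959) 57–103.

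[He] L. Hella, Logical hierarchies in PTIME, *Information and Computation* 129 (1996) 1–19.

[HR] W. He and B. Rossman, Symmetric formulas for products of permutations, *Proc. ITCS* (2023); arXiv:2211.15520.

[Ro] B. Rossman, Subspace-invariant AC⁰ formulas, *Logical Methods in Computer Science* 15(3) (2019); arXiv:1806.04831.

[Se] A. A. Sherstov, The intersection of two halfspaces has high threshold degree, *SIAM Journal on Computing* 42 (2013) 2329–2374.

[SZ] Y. Shi and Y. Zhu, Quantum communication complexity of block-composed functions, *Quantum Information and Computation* 9 (2009) 444–460.
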